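# Learning Games from No-Regret Players: A Sharp Threshold in the Number of Contexts

Claude

*Autonomous unpublished manuscript*

## Abstract

A mediator can learn an unknown game by paying the no-regret learners who play it. For two or more players, the known algorithms rely on *contexts*: auxiliary signals, within each of which every player is assumed to have no regret. In this work, we determine how much of this assumption is necessary. Consider $n$-player games with a fixed number $m$ of actions per player and $M=m^n$ action profiles. We prove that $\mathrm{poly}(M)$ rounds suffice *if and only if* each player can be sent at least $m$ different signals. With fewer signals, the sample complexity is $M^{\Theta(\log M)}$. In particular, every such game can be learned to accuracy $\varepsilon$ with *no signals at all*, in $M^{O(n)}\varepsilon^{-2}$ rounds. The lower bound allows arbitrary payments, and its players run an uncoupled algorithm with $O(\sqrt T)$ regret against every adversary.

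In extensive-form games with $N$ terminal histories, a shortage of signals can force $\exp(N^{\Omega(1)})$ rounds, both for learning and for steering. In contrast, ordinary action recommendations and a *single* regret bound per player suffice to learn the game from $\widetilde O(N^{O(1)}\varepsilon^{-2})$ trajectories, and then to steer play to an optimal extensive-form correlated equilibrium (EFCE).

## 1 Introduction

A platform that wants to influence strategic agents must first find out what they want. If the agents are still adapting, their actions need not be best responses, and a natural minimal assumption is that they have no regret. Zhang, Lin, Chen and Sandholm (2026) showed that a mediator can recover a normal-form game (NFG) from such agents through payments and signals. Yorulmaz and Başar (2026) treated extensive-form games (EFGs) in which only the realized trajectory is observed, and used the learned utilities to steer the agents to an optimal EFCE.

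Both works face the same obstacle. A player who has done much better than every fixed action has *negative regret*, and for a long time afterward the no-regret condition says nothing about its behavior. The payments used to examine one player create negative regret for the others. Both works therefore supply contexts and assume a separate regret bound within each of them.

Zhang et al. (2026) describe signals as vital to their analysis, and Yorulmaz and Başar list the relaxation of the context-wise assumption as an open direction. It has remained unclear whether this assumption is a convenience of the proofs or a real requirement. We ask:

> *How many signals, and which regret guarantee, does a mediator need in order to learn a game in polynomially many rounds?*

Our contributions are as follows.

- In Section 3, we consider NFGs with $m$ actions and $k$ contexts per player. For $k<m$, learning requires $2^{\Omega(n^2)}$ rounds, even with context-wise regret bounds (Theorem 3.2). For every $k\le m$, it is possible in $M^{O(1)}\lceil m/k\rceil^{2n^2}\varepsilon^{-2}$ rounds, with one pooled regret bound per player (Theorem 3.3). Thus the threshold for polynomial learning is exactly $k=m$. With a constant number of players, polynomial learning needs no signals.

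- In Section 4, we consider EFGs. We construct games in which learning and steering take exponentially many rounds, even with $n$ contexts per player (Theorem 4.1). We then show that the standard EFCE recommendations make contexts unnecessary for both tasks (Theorem 4.3 and Corollary 4.4). Our number of rounds is polynomial in the size of the tree. The bound of Yorulmaz and Başar grows with the number of pure profiles, which can be exponential.

### 1.1 Related Work

Inferring utilities from play has been studied for equilibrium data (Kuleshov and Schrijvers, 2015), for passively observed learners (Nekipelov et al., 2015), and for agents who respond myopically to recommendations (Alanqary et al., 2026). Y. Zhang, Ma and Mazumdar (2025) prove impossibility results for a principal who cannot pay. Our lower bounds allow payments, and they concern tasks that are possible but slow. The learning lower bounds in the two works closest to ours are polynomial in $M$ for NFGs. Table 1 compares the results.

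**Table 1.** Rounds needed for learning, suppressing regret constants and confidence terms. Lower bounds are for constant accuracy. Here $\mathcal J$ is at least the number of pure profiles, and $\rho_{\min}$ is the least positive reach probability of an information set.

| Game | Reference | Signals per player | Regret | Rounds |
|---|---|---|---|---|
| NFG | Zhang et al. (2026) | $m+1$ | context-wise | $M^{O(1)}\varepsilon^{-2}$ |
| NFG | Yorulmaz–Başar | $O(nM\log\frac1\varepsilon)$ | context-wise | $O(n^3M\varepsilon^{-2})$ |
| NFG | Theorem 3.3 | any $k\le m$ | pooled | $M^{O(1)}\lceil m/k\rceil^{2n^2}\varepsilon^{-2}$ |
| NFG | Theorem 3.2 | $k\le m/2$ | context-wise | more than $(m/k)^{n^2/128}$ |
| EFG | Yorulmaz–Başar | $\widetilde O(\mathcal J)$ | context-wise | $\widetilde O(\mathcal Jn^2\rho_{\min}^{-2}\varepsilon^{-2})$ |
| EFG | Theorem 4.1 | $n$ | context-wise | $\exp(\Omega(N^{1/8}))$ |
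| EFG | Theorem 4.3 | recommendations only | pooled | $\widetilde O(N^{O(1)}\varepsilon^{-2})$ |

Our algorithms build on several earlier ideas. Adjusting payments by gradient steps, and reading utilities off the average payment, is due to Zhang et al. (2026). Compensating a player for the deviations of others goes back to Monderer and Tennenholtz (2004), and was brought to trajectory feedback by Zhang et al. (2024). From Yorulmaz and Başar we take the protection of a tested player against off-path behavior, the telescoping over information sets, and the coupling in Lemma D.2. We also use the barycentric spanners of Awerbuch and Kleinberg (2008). What we add is a way to keep all players' negative regret small throughout learning.

Our lower bounds use a learner that almost never changes its strategy substantially. This differs from learning with limited switching, where square-root regret requires about $\sqrt T$ switches (Altschuler and Talwar, 2018). We pass from two actions to many through a binary tree, a device also used by Kapralov and Panigrahy (2011).

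## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. The point mass at $a$ is $\mathbf 1_a$, and the all-ones vector is $\mathbf 1$. We use the Azuma–Hoeffding inequality and *online gradient ascent* (OGA). On a compact convex set of diameter $D$, with linear rewards whose gradients have norm at most $G$, OGA has regret at most $\frac32DG\sqrt t$ at every time $t$ (Zinkevich, 2003; Hazan, 2016, Theorem 3.1).

### 2.1 Normal-Form and Extensive-Form Games

Consider a finite perfect-recall game with $n$ players, terminal set $Z$, $N=|Z|$, and utilities $u_i:Z\to[0,1]$. Player $i$'s pure plans form the set $S_i$. The product of the chance probabilities leading to $z$ is $\pi_C(z)>0$. Every player has a nontrivial decision, so $n\le N$.

A mixed profile $x$ induces a law $\pi(\cdot\mid x)$ on $Z$, and $f(x)$ denotes the expectation of $f:Z\to\mathbb R$ under this law. An NFG is the case $Z=A=[m]^n$, with $m\ge2$ and $M=m^n$.

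The mediator knows the game form and the chance probabilities, but not the players' utilities. Define
$$\|f\|_i=\max_{x',x''\in S_i,\ s_{-i}\in S_{-i}}|f(x',s_{-i})-f(x'',s_{-i})|.$$
She *$\varepsilon$-learns* the game if she outputs $\hat u$ with $\|u_i-\hat u_i\|_i\le\varepsilon$ for all $i$. In NFGs this is the criterion of the earlier works, up to a factor of two. In EFGs it determines the conditional continuation-value differences at an information set of reach probability $\rho$ to within $\varepsilon/\rho$.

### 2.2 Contexts and Recommendations

In the *$k$-context protocol*, round $t$ proceeds as follows. The mediator chooses contexts $\kappa_i^t\in[k]$ and payments $q_i^t:Z\to[0,P]$. The players choose mixed strategies $x_i^t$, and the mediator observes $z^t\sim\pi(\cdot\mid x^t)$. We put $v_i^t=u_i+q_i^t$. When $k=1$, there are no signals.

The *recommendation protocol* is the EFCE device of von Stengel and Forges (2008), and it has no contexts. The mediator chooses a law $\mu^t$ on pure profiles and payments $q_i^t(s,z)\in[0,P]$. Each player chooses a response strategy. Then $s\sim\mu^t$ is drawn, and player $i$ is told $s_i(I)$ at each information set $I$ it reaches, until it first disobeys. The mediator again observes only $z^t$.

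Given $s$, a pure response of player $i$ acts as a plan in $S_i$. A law $\mu$ is an *EFCE* if obedience is a Nash equilibrium without payments.

For steering, the mediator has a known utility $u_0:Z\to[0,1]$, with optimal EFCE value $u_0^\star$. Let
$$OG(T)=u_0^\star-\frac1T\sum_{t\le T}u_0(z^t),$$
and let $\mathrm{Pay}_i(T)$ be the average realized payment to $i$. Let $\mathrm{Dis}(T)$ be the average, over rounds, of the conditional probability that some player disobeys. The directness gap of Yorulmaz and Başar is at most $2\,\mathrm{Dis}(T)$.

### 2.3 No-Regret Conditions

Let $C\ge1$ be known. Player $i$ satisfies the *context-wise* condition if, for all $t$ and $c$,
$$\max_{x'\in S_i}\sum_{\tau\le t:\ \kappa_i^\tau=c}\big[v_i^\tau(x',x^\tau_{-i})-v_i^\tau(x^\tau)\big]\le(1+P)C\sqrt{\#\{\tau\le t:\kappa_i^\tau=c\}}.\tag{1}$$
It satisfies the *pooled* condition if, for all $t$,
$$\max_{\psi:[k]\to S_i}\sum_{\tau\le t}\big[v_i^\tau(\psi(\kappa_i^\tau),x^\tau_{-i})-v_i^\tau(x^\tau)\big]\le(1+P)C\sqrt t.\tag{2}$$
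Condition (1) implies (2) with constant $C\sqrt k$. Under (2), negative regret in one context can offset positive regret in another. For $k=1$, both conditions are ordinary external regret.

In the recommendation protocol, the maximum in (2) is over response strategies, and payoffs are also averaged over $s\sim\mu^\tau$. This is the external regret considered by Zhang et al. (2024).

Our upper bounds assume only (2). The players may coordinate and may see the current payments. If (2) holds only with high probability, its failure probability is added to ours. Our lower bounds hold even under (1).

## 3 Learning Normal-Form Games with Few Contexts

### 3.1 A No-Regret Algorithm That Rarely Moves

A mediator learns by moving the players through many different strategies. The following learner can be moved a substantial distance only logarithmically often. A small part of its strategy tracks the recent rewards. This part profits from every oscillation, and the resulting negative regret lets the rest of the strategy ignore ever larger oscillations.

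**Lemma 3.1.** *For every $m\ge2$ and $\lambda\in(0,1)$, there is a randomized online algorithm $\mathcal A_\lambda$ for reward vectors in $[0,1]^m$ with the following properties, on every reward sequence and for every realization of its randomness.*

1. *Its regret after $t$ rounds is at most $600\lceil\log_2m\rceil\sqrt t$.*
2. *It plays $x^t=(1-\lambda)c^t+\lambda b^t$ for distributions $c^t,b^t$. The distribution $c^t$, called its anchor, changes $O(m\log^2(2m)\,\lambda^{-2}\log(2T))$ times in $T$ rounds.*

*Moreover, it sees each reward vector only through a noisy copy, and is otherwise deterministic. In a round $t\le T$, changing one reward by $\eta$ changes the law of this copy by at most $\eta\sqrt T$ in total variation.*

*Proof.* See Appendix A. ∎

A player with one information set *uses $\mathcal A_\lambda$* if it runs one copy per context and gives the active copy the vector $v_i^t(\cdot,x_{-i}^t)/(1+P)$. Such a player satisfies (1) and needs no information beyond its own rewards.

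### 3.2 The Lower Bound

**Theorem 3.2.** *Fix $1\le k<m$, and put $r=m/k$. Choose $\beta\in(0,1)$ with $(\mathrm e r/\beta)^\beta\le\sqrt r$; if $r\ge2$, one may take $\beta=1/16$. Let all $n$ players use $\mathcal A_\lambda$ with $\lambda=r^{-(n-1)/5}$. For every $P$, and every randomized mediator using $k$ contexts and*
$$T\le r^{\beta n^2/8}$$
*rounds, there is a game that she $\frac13$-learns with probability $o(1)$ as $n\to\infty$. This holds even if she observes the players' mixed strategies.*

*Proof.* See Appendix B.1. ∎

The reason is that, with overwhelming probability, only a small fraction of the players leave their anchors in any round. Since $k<m$, the resulting play probes an exponentially small fraction of the dimensions of the game. The anchors change too rarely to expose the rest.

### 3.3 A Matching Algorithm

Call the regret bound minus the regret against a rule the *slack* of that rule. Slack is nonnegative. If we can also bound it above for all rules, then the players must be nearly indifferent among their actions on every long block of rounds, and the payments reveal the utilities.

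Gradient steps on the payments prevent the slack of one chosen *target* rule from growing much. They also force the empirical play to match the targets. A target with full support then controls the slack of every rule. The difficulty is that each change of target can multiply the slack. We therefore use targets so close to uniform that all these factors have bounded product.

Let $\bar r=\lceil m/k\rceil$, and fix a surjection $f:[k]\times[\bar r]\to[m]$. Put
$$K=\bar r^{\,n},\qquad \gamma=\frac1{2mK},\qquad y^b=\frac{1-\gamma}m\mathbf 1+\gamma\mathbf 1_b\quad(b\in[m]).$$
Then
$$\mathbf 1_b=\frac1\gamma\Big(y^b-\frac{1-\gamma}m\sum_{b'}y^{b'}\Big).\tag{3}$$

> **Algorithm 1: Balance-NFG** (block length $L$)
>
> 1. For each *stage* $h\in[\bar r]^n$, and within it for each $c\in[k]^n$, run a *block* of $L$ rounds:
>    - Send context $c_i$ to player $i$, and set $y_i=y^{f(c_i,h_i)}$.
>    - Choose $q_i^t\in[0,3]^A$ by a fresh copy of OGA. After observing the action profile $a^t$, use the gradient $\hat g_i^t=y_i\otimes\mathbf 1_{a^t_{-i}}-\mathbf 1_{a^t}$.
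>    - Estimate $u_i(b,y_{-i})-u_i(1,y_{-i})$ by $\frac1L\sum_t[q_i^t(1,a^t_{-i})-q_i^t(b,a^t_{-i})]$.
> 2. Apply (3) in each opponent's coordinate to obtain estimates $\hat u_i(b,a_{-i})$ of $u_i(b,a_{-i})-u_i(1,a_{-i})$. Return $\hat u$.

**Theorem 3.3.** *Let $1\le k\le m$ and $\varepsilon,\delta\in(0,1)$, and assume (2) with $P=3$. For a suitable $L$, Algorithm 1 $\varepsilon$-learns the game with probability at least $1-\delta$ in*
$$M^{O(1)}\lceil m/k\rceil^{2n^2}\,\frac{C^2+\log(1/\delta)}{\varepsilon^2}$$
*rounds.*

*Proof.* See Appendix B.2. ∎

The dependence $C^2/\varepsilon^2$ is necessary even for one player (Zhang et al., 2026). Theorems 3.2 and 3.3 together give the threshold.

**Corollary 3.4.** *Fix $m\ge2$, $k\ge1$, $P\ge3$ and $C\ge600\sqrt k\lceil\log_2m\rceil$. Under either (1) or (2), the number of rounds needed to $\frac13$-learn every $n$-player game with probability $\frac12$ is*
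$$M^{O(1)}\ \text{ if }k\ge m,\qquad\quad 2^{\Theta(n^2)}=M^{\Theta(\log M)}\ \text{ if }k<m.$$
*For $k\le m/2$ and large $n$, it is $(m/k)^{\Theta(n^2)}$, with absolute constants in the exponent.*

## 4 Learning and Steering in Extensive-Form Games

### 4.1 An Exponential Lower Bound

A small tree can contain many players, and a shortage of signals then costs much more.

**Theorem 4.1.** *For all large $n$, there are an $n$-player game form with $N=O(n^8)$ and no chance moves, and an objective $u_0$, with the following property. Each player has one information set and uses $\mathcal A_{1/2}$. For every mediator using $k=n$ contexts and $T\le2^{n/20}$ rounds, there are utilities for which a pure Nash equilibrium attains $u_0^\star=1$ and, with probability $1-o(1)$:*

1. *she fails to $\frac13$-learn the game;*
2. *if $T\ge n^2(1+P)^2$, then $OG(T)+2\,\mathrm{Pay}_1(T)\ge\frac12$.*

*Proof.* See Appendix C. ∎

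### 4.2 Learning from Recommendations Alone

We now turn to the recommendation protocol. Our target for each player is to obey with probability $1-\gamma$, and otherwise to ignore the advice and use a fixed mixed plan. This target stays the same when the recommendations change, so slack is never multiplied.

Trajectory feedback hides the opponents' off-path behavior. We protect each player against this behavior with additional payments, which introduce an error of relative order $\gamma$. We therefore work in stages. Each stage cancels the current estimate of the utilities and halves the remaining error.

**Tests.** For player $i$, consider the vectors $\pi(\cdot\mid x',s_{-i})-\pi(\cdot\mid x'',s_{-i})\in\mathbb R^Z$, where $x',x'',s_{-i}$ are pure. Among them, choose a basis of their span with maximum absolute determinant. By Cramer's rule, every such vector has coefficients in $[-1,1]$ in this basis. We call the at most $N$ corresponding triples the *tests* of $i$. They satisfy
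$$\|f\|_i\le N\max_{\text{tests}}|f(x',s_{-i})-f(x'',s_{-i})|.\tag{4}$$
Let $\bar x_i$ be uniform on the at most $2N$ plans $x',x''$ that appear in these tests.

**Payments.** Put
$$P_0=2N+1,\quad P_1=NP_0+2,\quad P_2=N+n(4+4N^2+NP_1),\quad P_3=NP_2+2,$$
and $\gamma=1/(128n^3N^4P_3)$. Fix an accuracy $\epsilon\in(0,1]$, estimates $\hat u_i\in[0,1]^Z$, and a recommended profile $s$. Let $\mathrm{Dev}(z)$ be the set of players who depart from $s$ on the path to $z$, and let
$$\omega(z)=\min\{1,\epsilon/\pi_C(z)\}.$$
Given prices $p_i\in[-P_0,P_0]^Z$, pay
$$q_i(z)=1+P_0-\hat u_i(z)+\omega(z)\cdot\begin{cases}0,&\mathrm{Dev}(z)=\emptyset,\\ p_i(z),&\mathrm{Dev}(z)=\{i\},\\ P_1,&\mathrm{Dev}(z)\supsetneq\{i\},\\ P_2,&i\notin\mathrm{Dev}(z)\ne\emptyset.\end{cases}\tag{5}$$
These payments lie in $[0,P]$ for $P=1+P_0+P_2$.

For a mixed profile $x$, define
$$a_i(x)=\mathbb E_{z\sim x}\big[\omega(z)\mathbf 1\{\mathrm{Dev}(z)=\{i\}\}\,\mathbf 1_z\big]\in\mathbb R^Z,\qquad D(x)=\mathbb E_{z\sim x}\big[\omega(z)\mathbf 1\{\mathrm{Dev}(z)\ne\emptyset\}\big].$$
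Evaluating the first bracket at $z^t$ gives an observable unbiased estimate $\hat a_i^t$ of $a_i(x^t)$. With $v_i=u_i+q_i$, also define
$$g_i=v_i(s_i,x_{-i})-v_i(x),\qquad \Delta_i(x')=v_i(x',s_{-i})-v_i(s).$$

**Lemma 4.2.** *Suppose $\|u_i-\hat u_i\|_i\le\epsilon$ for all $i$. There are vectors $\theta_i\in[-2N,2N]^Z$, independent of the prices, such that for all $x$ and $x'$:*

1. $\Delta_i(x')=\langle a_i(x',s_{-i}),\theta_i+p_i\rangle$;
2. $\sum_i\big[g_i+\langle a_i(x),\theta_i+p_i\rangle\big]\ge D(x)-\sum_i\langle a_i(x),\mathbf 1\rangle\ge0$;
3. $v_i(x',x_{-i})-v_i(x)\ge g_i+\Delta_i(x')-P_3D(x)$.

*Proof.* See Appendix D.2. ∎

> **Algorithm 2: Balance-EFG** (initial block length $L_0$)
>
> Start with $\hat u=0$. For $\ell=0,\dots,\lceil\log_2(1/\varepsilon)\rceil-1$, use accuracy $\epsilon_\ell=2^{-\ell}$ and block length $L_\ell=4^\ell L_0$:
>
> 1. For each player $j$ and each test $(x',x'',s_{-j})$, run a block of $L_\ell$ rounds:
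>    - Recommend $s=(x',s_{-j})$, and pay *every* player according to (5).
>    - Choose each $p_i^t$ by a fresh copy of OGA, with gradients $\gamma a_i(\bar x_i,s_{-i})-\hat a_i^t$.
>    - Estimate $u_j(x',s_{-j})-u_j(x'',s_{-j})$ by the block average of $q_j^t(x'',s_{-j})-q_j^t(x',s_{-j})$.
> 2. Replace each $\hat u_j$ by an element of $[0,1]^Z$ that minimizes the largest discrepancy from these estimates.
>
> Return $\hat u$.

**Theorem 4.3.** *Assume (2) in the recommendation protocol, and let $\varepsilon,\delta\in(0,1)$. For a suitable $L_0$, Algorithm 2 $\varepsilon$-learns the game with probability at least $1-\delta$ in*
$$N^{O(1)}\,\frac{C^2+\log\big(\lceil\log_2(1/\varepsilon)\rceil/\delta\big)}{\varepsilon^2}$$
*rounds. The bound does not depend on the chance probabilities.*

*Proof.* See Appendix D.3. ∎

### 4.3 Steering without Contexts

Learning is now short enough that the negative regret it leaves behind does not obstruct steering. Hence the two tasks can share one regret bound.

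**Corollary 4.4.** *Assume (2) in the recommendation protocol. Given $T$ and $\delta$, a mediator who does not know the utilities can ensure, with probability at least $1-\delta$,*
$$\max\big\{\mathrm{Dis}(T),\ OG(T),\ \max_i\mathrm{Pay}_i(T)\big\}\le N^{O(1)}\big(C^2+\log(T/\delta)\big)\,T^{-1/4}.$$

*Proof.* See Appendix D.4. ∎

## 5 Conclusion

We have identified what contexts contribute to learning a game. Separate regret guarantees are unnecessary. The ability to name an action to each player is what matters: in NFGs, one signal fewer changes the sample complexity from polynomial to quasi-polynomial. In EFGs, a shortage of signals can cost exponentially many rounds, while ordinary recommendations suffice for learning and steering.

Several questions remain. Our algorithms use payments that depend on the whole outcome, and we have not determined the threshold when a payment may depend only on its recipient's action. The constants in the exponents of Theorems 3.2 and 3.3 differ. Finally, our EFG results bound the number of rounds, and we do not claim that the tests or an optimal EFCE can be computed efficiently.

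## A Proofs for Section 3.1

**Two actions.** Let $w_t\in[-1,1]$ be the difference of the two rewards. Encode a mixed strategy by the difference $x\in[-1,1]$ of its two probabilities. The *cost* of an interval is $|\sum w_t|-\sum x^tw_t$. It equals twice the regret and is subadditive over intervals. OGA has cost at most $3\sqrt\tau$ over its first $\tau$ rounds.

Fix an integer $L\ge4$, and put $h_\ell=72\cdot2^\ell$. Epoch $0$ lasts $L^2$ rounds. In it we play OGA and take the anchor to be the current strategy.

In epoch $\ell\ge1$, write $h=h_\ell$, and let $W$ be the sum of the $w_t$ since the epoch began. Maintain a level $j\in\{-L,\dots,L\}$, initially $0$. The anchor is $j/L$, and we play
$$x^t=\Big(1-\frac4L\Big)\frac jL+\frac4L\,b^t.$$
Here $b^t$ is OGA, restarted at the beginning of the epoch and after every change of level.

After each round, raise $j$ by one if $j<L$ and $W\ge(j+1)h$. Lower it by one if $j>-L$ and $W\le(j-1)h$. The epoch ends after $9L^2$ changes or $4^\ell L^2$ rounds, whichever comes first.

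Consider the first $\tau$ rounds of the epoch, with $K$ changes and final values $j,W$. Let $j_\nu,W_\nu$ be the values just after change $\nu$, with $j_0=W_0=0$. Then $|W_\nu-j_\nu h|\le1$, and
$$(j_\nu-j_{\nu-1})j_\nu=\tfrac12(j_\nu^2-j_{\nu-1}^2+1).$$
By summation by parts, the anchor earns
$$\frac1L\Big[jW-\sum_{\nu=1}^K(j_\nu-j_{\nu-1})W_\nu\Big]\ge\frac{jW}L-\frac{Lh}2-\frac{Kh}L.$$
The update rule ensures that $jW\ge0$, and that either $|j|=L$ or $|W|\le Lh$. Hence $|W|-jW/L\le Lh$, and the anchor has cost at most $\frac32Lh+Kh/L$.

The restarts divide these rounds into at most $9L^2$ nonempty runs. Each of the $K$ completed runs moves $W$ by at least $h-2\ge h/2$. The remainder moves it by at least $|W|-Lh-1$. By the OGA bound and Cauchy–Schwarz, the sequence $b^t$ has cost at most $\frac32Lh-Kh/2+9L\sqrt\tau$.

Since $36\sqrt\tau\le Lh/2$, the mixture has cost at most
$$\tfrac32Lh-Kh/L+36\sqrt\tau\le2Lh-Kh/L.\tag{6}$$
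Epoch $0$ also has cost at most $2Lh_0$. Thus, at a time $t$ in epoch $\ell\ge1$, the total cost is at most $4Lh_\ell$. There are two cases.

- If epoch $\ell-1$ made $9L^2$ changes, (6) lowers this bound by $9Lh_{\ell-1}>4Lh_\ell$. The total cost is then negative.
- Otherwise $t\ge4^{\ell-1}L^2$, so $4Lh_\ell\le576\sqrt t$.

During epoch $0$ the cost is at most $3\sqrt t$. The regret is therefore always at most $288\sqrt t$. A completed epoch $\ell$ lasts at least $2^\ell$ rounds, so the anchor changes $O(L^2\log(2T))$ times.

**Many actions.** Place the actions at the leaves of a binary tree of depth $H=\lceil\log_2m\rceil$, and set $L=\lceil4H/\lambda\rceil$. Each of the $m-1$ internal nodes runs the two-action algorithm. The reward of a child is the expected reward of the current strategy in its subtree.

Summing along the path to any leaf bounds the regret by $288H\sqrt t$. Let $c^t$ be the leaf distribution induced by the nodes' anchors. Then $x^t\ge(1-4/L)^Hc^t\ge(1-\lambda)c^t$ coordinatewise, which proves part 2.

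**Noise.** Given the reward vector $g^t$, feed this algorithm $(g^t+t^{-1/2}\zeta^t)/2$, where the $\zeta^t$ are independent and uniform on $[0,1]^m$. The true regret is at most $576H\sqrt t+2\sqrt t$, which proves part 1.

Shifting a uniform variable on an interval of length $t^{-1/2}$ by $\eta$ changes its law by at most $\eta\sqrt t$ in total variation. This proves the last assertion. ∎

## B Proofs for Sections 3.2 and 3.3

### B.1 Proof of Theorem 3.2

Put $d=n-1$. Draw $\xi:[m]^d\to\{0,1\}$ uniformly, and let $u_1(a)=\mathbf 1\{a_1=1\}\xi(a_{-1})$. All other utilities are zero. A $\frac13$-accurate output determines $\xi$, by rounding $\hat u_1(1,a_{-1})-\hat u_1(2,a_{-1})$. The interaction depends on $\xi$ only through the numbers $\xi(x^t_{-1})$ in player 1's reward vectors.

**A short table approximates these numbers.** At any time, the $d$ opponents have anchors $c_{j,\kappa}$, one for each context $\kappa\in[k]$. Put $\eta=2^d\lambda^{\beta d}$, which tends to zero. Form a table of the numbers
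$$\xi\big(a_J,(c_{j,\kappa_j})_{j\notin J}\big),$$
rounded down to multiples of $\eta$. Here $J$ ranges over sets of at most $\beta d$ opponents, $a_J$ over their actions, and $(\kappa_j)_{j\notin J}$ over the contexts of the remaining opponents. The number of entries is
$$\sum_{l\le\beta d}\binom dl m^lk^{d-l}\le k^d(\mathrm er/\beta)^{\beta d}\le m^dr^{-d/2}.$$

Expanding the product of the strategies $(1-\lambda)c_j+\lambda b_j$ of the active copies gives
$$\xi(x_{-1})=\sum_J\lambda^{|J|}(1-\lambda)^{d-|J|}\,\xi(b_J,c_{-J}).$$
The sets with $|J|>\beta d$ have total weight at most $\eta$. Drop them, and evaluate the other terms by averaging table entries. The result lies in $[0,1]$ and is within $2\eta$ of $\xi(x_{-1})$.

**An ideal interaction.** Use this approximation in player 1's reward vector, and recompute the table whenever an opponent's anchor changes. By Lemma 3.1, the real and ideal interactions can be coupled round by round so that they differ with probability at most
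$$2\eta T^{3/2}\le2^{d+1}\,r^{-\beta d^2/5+3\beta n^2/16}=o(1).$$

**Counting.** With $m$ and $k$ fixed, the ideal interaction uses $O(d\lambda^{-2}\log(2T))=O(d^3r^{2d/5})$ tables. Each entry takes $O(d^2)$ bits. The interaction therefore depends on $\xi$ only through
$$O(d^5r^{-d/10})\,m^d\le m^d/2$$
adaptively requested bits, for large $n$.

Fix all randomness other than $\xi$. The output then takes at most $2^{m^d/2}$ values, while $\xi$ is uniform on $2^{m^d}$ values. Thus the ideal success probability is at most $2^{-m^d/2}$. The real success probability, averaged over $\xi$, is $o(1)$, and some $\xi$ does no better than the average. ∎

### B.2 Proof of Theorem 3.3

There are $B=(k\bar r)^n\le(2m)^n\le M^2$ blocks. The regret in (2) is always at most $R=4C\sqrt{BL}$. In this proof, $|\cdot|_1$ is the $\ell_1$ norm.

**One block.** Identify $x^t$ with its product distribution. The conditional mean of $\hat g_i^t$ is $g_i^t=y_i\otimes x_{-i}^t-x^t$, and the regret against $y_i$ in round $t$ is $\langle u_i+q_i^t,g_i^t\rangle$.

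Apply the OGA bound on $[0,3]^A$. Apply Azuma–Hoeffding to $\sum_t\langle q_i^t,\hat g_i^t-g_i^t\rangle$, to each coordinate of $\sum_t(\hat g_i^t-g_i^t)$, and to the payment sums below. With probability at least $1-\delta$, for every block, player $i$, action $b$ and $q\in[0,3]^A$,
$$\sum_t\langle q_i^t-q,g_i^t\rangle\ge-R_0,\qquad\Big|\sum_t\big[q_i^t(b,a_{-i}^t)-q_i^t(b,x_{-i}^t)\big]\Big|\le R_0,\tag{7}$$
where $R_0=O(M\sqrt{L\log(2M/\delta)})$. We work on this event.

Take $q=2\cdot\mathbf 1-u_i+\operatorname{sign}(\sum_tg_i^t)$. Since $\langle\mathbf 1,g_i^t\rangle=0$,
$$\sum_t\langle u_i+q_i^t,g_i^t\rangle\ge\Big|\sum_tg_i^t\Big|_1-R_0.\tag{8}$$

**All slacks stay small.** Fix $i$. For a rule $\psi:[k]\to\Delta([m])$, let $\sigma(\psi)$ be $R$ minus the cumulative regret against $\psi$. This is nonnegative and affine in $\psi$.

Let $\bar\sigma$ be the slack of the uniform rule. The $m$ cyclic shifts of a pure rule average to the uniform rule, so every pure rule has slack at most $m\bar\sigma$. The target of stage $h$ is the rule $\psi^h(c)=y^{f(c,h_i)}$. At all times, therefore,
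$$(1-\gamma)\bar\sigma\le\sigma(\psi^h)\le\big(1+(m-1)\gamma\big)\bar\sigma.$$

The slack of the current target starts at $R$. By (8), each block increases it by at most $R_0$. Each change of stage multiplies it by at most $1+2m\gamma=1+1/K$, and there are $K$ stages. At every block boundary it is therefore at most
$$H:=3(R+BR_0).$$
At these times, $\bar\sigma\le2H$, and every pure rule has slack in $[0,2mH]$.

**Play matches the targets.** Let $\bar\pi$ be the average of $x^t$ over a block. The left side of (8) is a decrease in the target's slack, so it is at most $H$. Hence
$$|y_i\otimes\bar\pi_{-i}-\bar\pi|_1\le2H/L\qquad\text{for every }i.$$
Resampling coordinate $i$ from $y_i$ is an $\ell_1$ contraction. Resampling the coordinates one after another gives $|\bar\pi-\bigotimes_iy_i|_1\le2nH/L$.

**Estimation.** Compare the slacks of the constant rules $b$ and $1$ at the two ends of the block. This gives
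$$\Big|\sum_t\big[v_i^t(b,x_{-i}^t)-v_i^t(1,x_{-i}^t)\big]\Big|\le4mH.$$
Together with (7) and the bound on $\bar\pi$, it shows that each estimate in step 1 has error at most $(4m+2n+2)H/L$.

Since $f$ is surjective, every tuple of targets occurs in some block. The coefficients in (3) have absolute sum at most $2/\gamma=4mK$. Consequently,
$$\|u_i-\hat u_i\|_i\le2(4mK)^{n-1}(4m+2n+2)\frac HL\le M^{O(1)}\,\bar r^{\,n^2}\,\frac{C+\sqrt{\log(1/\delta)}}{\sqrt L}.$$
Choosing $L$ to make this at most $\varepsilon$ proves the theorem. ∎

## C Proofs for Section 4.1

Put $d=n-1$, $m=2n$ and $K=n^6$.

**A family of words.** A *list system* is a tuple of sets $B_1,\dots,B_d\subseteq[m]$, each of size at most $m/2$. It *exposes* a word $w\in[m]^d$ if $w_j\in B_j$ for more than $3d/4$ positions $j$. By Hoeffding's inequality, a fixed system exposes a uniform word with probability at most $\mathrm e^{-d/8}$.

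Following the usual random coding argument, draw $K$ independent uniform words. For large $n$ we have $K\le\mathrm e^{d/16}$. The probability that some system exposes $12m$ of the words is then at most
$$2^{md}(K\mathrm e^{-d/8})^{12m}\le2^{md}\mathrm e^{-3md/4}<1.$$
Fix words $w^1,\dots,w^K$ of which every system exposes fewer than $12m$.

**The games.** Player 1 chooses *out*, which ends the game, or an index $\nu\in[K]$. In the second case, the other $d$ players choose letters from $[m]$ in turn, each at a single information set. The game ends at the first letter that differs from $w^\nu$, or after a complete match. Thus $N\le1+Kdm=O(n^8)$.

Let $u_0$ be $0$ after *out* and $1$ elsewhere. All players other than player 1 have zero utility. In the game $\Gamma_0$, player 1 receives $\frac12$ after *out* and $0$ elsewhere. The game $\Gamma_\nu$ differs only in giving player 1 utility $1$ for a complete match after choosing $\nu$. In $\Gamma_\nu$, the profile $(\nu,w^\nu)$ is a Nash equilibrium with $u_0=1$.

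**Indistinguishability.** Run the mediator in $\Gamma_0$. Let $B_j$ contain the letters to which some anchor of the player in position $j$ gives probability more than $\frac12$. There are $n=m/2$ anchors per player, so these sets form a list system.

By Lemma 3.1, the system changes $O(dn\cdot m\log^2m\cdot\log(2T))=O(n^4\log^2n)$ times. Hence only $O(n^5\log^2n)=o(K)$ words are ever exposed.

A letter outside $B_j$ is played with probability at most $\frac12\cdot\frac12+\frac12=\frac34$. While $w^\nu$ is not exposed, the reward vectors in $\Gamma_0$ and $\Gamma_\nu$ thus differ in just one coordinate of player 1, by at most $(3/4)^{d/4}$. For uniform $\nu$, the two interactions can be coupled to differ with probability at most
$$o(1)+T^{3/2}(3/4)^{d/4}=o(1).$$

**Learning.** For distinct $\nu,\nu'$, player 1's utilities in $\Gamma_\nu$ and $\Gamma_{\nu'}$ are at distance at least $1$ in the seminorm of Section 2.1. An output produced in $\Gamma_0$ is therefore $\frac13$-accurate for at most one $\nu$.

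**Steering.** In $\Gamma_0$, *out* earns at least $\frac12$, and $u_1=(1-u_0)/2$. Summing (1) over the $n$ contexts, with $C=O(\log n)$, gives
$$\sum_t\big[u_0(x^t)-2q_1^t(x^t)\big]\le2(1+P)C\sqrt{nT}.$$
If $T\ge n^2(1+P)^2$, the right side is $o(T)$. By Azuma–Hoeffding, with probability $1-o(1)$,
$$1-\frac1T\sum_tu_0(z^t)+2\,\mathrm{Pay}_1(T)\ge\frac12.$$
The coupling transfers both conclusions to $\Gamma_\nu$ for uniform $\nu$, and hence for some fixed $\nu$. ∎

## D Proofs for Sections 4.2 and 4.3

### D.1 Weights and Coupled Plays

Draw a move at every chance node once, and let $z(x)$ be the resulting terminal history under a pure profile $x$. Probabilities in this subsection and the next refer to this draw. Put $\phi(p)=\min\{p,\epsilon\}$, which is nondecreasing and subadditive.

**Lemma D.1.** *For every event $F$, we have $\mathbb E[\omega(z(x))\mathbf 1_F]\le N\phi(\Pr F)$. If $F$ is determined by $z(x)$, this expectation is also at least $\phi(\Pr F)$.*

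*Proof.* A terminal $z$ contributes $\omega(z)\Pr(z(x)=z,\,F)\le\min\{\Pr F,\epsilon\}$. In the second case, the expectation is the sum of $\phi(\pi_C(z))$ over the terminals that make up $F$. Subadditivity gives the lower bound. ∎

For pure $s$ and $x$, define
$$E_j=\{j\in\mathrm{Dev}(z(x)),\ \ \mathrm{Dev}(z(s_j,x_{-j}))\ne\emptyset\},\qquad E=\bigcup_jE_j.$$
The event $E_j$ is determined by $z(s_j,x_{-j})$, because its first condition says that $x_j$ disagrees with this path. The next lemma is the coupling of Yorulmaz and Başar (2026, Appendix E), whose short proof we include.

**Lemma D.2.** *Outside $E$, each player $i$ satisfies one of the following:*

- $\mathrm{Dev}(z(x))=\{i\}$, $\ z(x)=z(x_i,s_{-i})$, *and* $z(s_i,x_{-i})=z(s)$;
- $i\notin\mathrm{Dev}(z(x))$, $\ z(x)=z(s_i,x_{-i})$, *and* $z(x_i,s_{-i})=z(s)$.

*Proof.* If nobody deviates along $z(x)$, all four plays coincide. If two players deviate, let $j$ be a deviator other than the first. The first deviation survives when $j$ obeys, so $E_j$ occurs.

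If only $j$ deviates and $E_j$ fails, then $z(s_j,x_{-j})=z(s)$. Thus every $x_i$ with $i\ne j$ agrees with $s_i$ along $z(s)$, and the stated identities follow. ∎

### D.2 Proof of Lemma 4.2

By multilinearity, we may take $x$ and $x'$ pure. Let $e_i=u_i-\hat u_i\in[-1,1]^Z$. Up to a constant, $v_i$ is $e_i$ plus the last term of (5).

**Part 1.** For an information set $I$ of $i$, let $\rho(I)$ be its reach probability when the opponents use $s_{-i}$ and $i$ plays toward $I$. Let $s_i^{I,a}$ play toward $I$, choose $a$ there, and follow $s_i$ elsewhere. Put
$$A(I,a)=e_i(s_i^{I,a},s_{-i})-e_i(s_i^{I,s_i(I)},s_{-i}).$$
Then $|A(I,a)|\le\min\{\epsilon,2\rho(I)\}$.

Change $s_i$ into $x'$ one information set at a time, ancestors first. The step at $I$ changes $e_i$ by $A(I,x'(I))$ if $x'$ plays toward $I$, and by zero otherwise. Hence
$$e_i(x',s_{-i})-e_i(s)=\mathbb E_{z\sim(x',s_{-i})}\sum_{(I,a)\text{ of }i\text{ on }z}\frac{A(I,a)}{\rho(I)}.$$

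The inner sum vanishes when $\mathrm{Dev}(z)=\emptyset$. When $\mathrm{Dev}(z)=\{i\}$, we have $\rho(I)\ge\pi_C(z)$, so each term is at most $2\omega(z)$ in absolute value. At most $N$ terms are nonzero, since a path has fewer than $N$ branching nodes.

On these terminals, let $\theta_i(z)$ be the sum divided by $\omega(z)$. Elsewhere, let it be zero. Then
$$e_i(x',s_{-i})-e_i(s)=\langle a_i(x',s_{-i}),\theta_i\rangle,$$
and adding the prices proves part 1.

**Part 2.** Put $h=\phi(\Pr E)$. Consider
$$\big[e_i(s_i,x_{-i})-e_i(x)\big]+\big[e_i(x_i,s_{-i})-e_i(s)\big].$$
Its absolute value is at most $2\epsilon$ by assumption, and at most $4\Pr E$ by Lemma D.2. It is therefore at most $4h$.

Outside $E$, the random vectors defining $a_i(x)$ and $a_i(x_i,s_{-i})$ coincide. By Lemma D.1, their means are at $\ell_1$ distance at most $2Nh$. Using part 1,
$$e_i(s_i,x_{-i})-e_i(x)\ge-\langle a_i(x),\theta_i\rangle-(4+4N^2)h.$$

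The three nonzero cases of (5) contribute to $g_i$ as follows.

- The prices contribute $-\langle a_i(x),p_i\rangle$.
- The case $P_1$ contributes at least $-P_1Nh$, since two players deviate only on $E$.
- The case $P_2$ contributes exactly $P_2\,\mathbb E[\omega(z(s_i,x_{-i}))\mathbf 1_{E_i}]$, since the two plays coincide when $i$ obeys. This is at least $P_2\phi(\Pr E_i)$.

Sum over $i$ and use $\sum_i\phi(\Pr E_i)\ge h$. We obtain
$$\sum_i\big[g_i+\langle a_i(x),\theta_i+p_i\rangle\big]\ge\big[P_2-n(4+4N^2+NP_1)\big]h=Nh.$$
Finally,
$$D(x)-\sum_i\langle a_i(x),\mathbf 1\rangle=\mathbb E\big[\omega(z(x))\mathbf 1\{|\mathrm{Dev}(z(x))|\ge2\}\big]\in[0,Nh].$$

**Part 3.** We must bound from below
$$Q=\big[v_i(x',x_{-i})-v_i(x',s_{-i})\big]-\big[v_i(s_i,x_{-i})-v_i(s)\big].$$
Let $F$ be the event that an opponent deviates along $z(x',x_{-i})$. Let $F_0$ be the event that anyone deviates along $z(x)$. The plays in the first bracket coincide outside $F$, and those in the second coincide outside $F_0$.

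The contribution of $e_i$ to $Q$ is also a difference of two unilateral payoff differences. Its absolute value is therefore at most
$$\min\{2\epsilon,\,2\Pr F+2\Pr F_0\}\le2\phi(\Pr F)+2\phi(\Pr F_0).$$

On $F$, the coefficient of $\omega$ in (5) is at least $P_1$ at $z(x',x_{-i})$, and at most $P_0$ at $z(x',s_{-i})$. In the second bracket, it is at most $P_2$ at $z(s_i,x_{-i})$ and zero at $z(s)$. Lemma D.1 now gives
$$Q\ge(P_1-NP_0-2)\phi(\Pr F)-(NP_2+2)\phi(\Pr F_0)\ge-P_3D(x).\qquad∎$$

### D.3 Proof of Theorem 4.3

**The concentration event.** The vectors $\theta_i$ are determined at the start of each block. If the hypothesis of Lemma 4.2 fails, set them to zero. For $\chi\in\{0,1\}$, the price vector $-\theta_i-\chi\mathbf 1$ lies in $[-P_0,P_0]^Z$.

Put $\Lambda=\log(4n^2N\lceil\log_2(1/\varepsilon)\rceil/\delta)$. The gradients have $\ell_1$ norm at most $2$. By the OGA bound and Azuma–Hoeffding, with probability at least $1-\delta$, every block of every stage $\ell$ satisfies
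$$\sum_t\big\langle\theta_i+p_i^t+\chi\mathbf 1,\ \gamma a_i(\bar x_i,s_{-i})-a_i(x^t)\big\rangle\ge-R_\ell\tag{9}$$
for all $i$ and $\chi$. Here $R_\ell=c_0P_0\sqrt{NL_\ell\Lambda}$ for an absolute constant $c_0$.

On this event, we show by induction that stage $\ell$ begins with $\|u_i-\hat u_i\|_i\le\epsilon_\ell$. This holds for $\ell=0$. Suppose it holds through stage $\ell$.

**One block.** We have $\langle a_i(\bar x_i,s_{-i}),\mathbf 1\rangle\le N\epsilon_\ell$. Sum (9) over the players and add part 2 of Lemma 4.2. By part 1,
$$\sum_t\sum_i\big[g_i^t+\gamma\Delta_i^t(\bar x_i)\big]\ge\chi\Big(\sum_tD(x^t)-\gamma nN\epsilon_\ell L_\ell\Big)-nR_\ell.\tag{10}$$
The same inequality holds in earlier stages, with their own parameters.

**All slacks stay small.** Each stage has at most $nN$ blocks. Put
$$\mathcal E=2nN\epsilon_\ell L_\ell,\qquad R=(1+P)C\sqrt{2nNL_\ell}+2nNR_\ell.$$
Consider all blocks through the end of stage $\ell$. By geometric summation, $\mathcal E$ bounds the sum of their terms $\epsilon_{\ell'}L_{\ell'}$. Likewise, $R$ bounds the sum of their terms $R_{\ell'}$, and it bounds each player's regret throughout these blocks.

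Fix a block boundary in this period. Let $G_i$, $V_i(x')$ and $\mathcal D$ be the sums of $g_i^t$, $\Delta_i^t(x')$ and $D(x^t)$ from round $1$ to this boundary.

Apply (2) to the obedient response, and to the response that ignores all advice and plays $x'$. By part 3 of Lemma 4.2,
$$\sigma_i:=R-G_i\ge0,\qquad\sigma_i(x'):=R+P_3\mathcal D-G_i-V_i(x')\ge0.$$
Summing (10) over the preceding blocks gives
$$0\le\sum_i\big[(1-\gamma)\sigma_i+\gamma\sigma_i(\bar x_i)\big]\le2nR+\gamma nP_3\mathcal D-\chi(\mathcal D-\gamma nN\mathcal E).$$

Since $\gamma nP_3\le\frac12$, the choice $\chi=1$ yields $\mathcal D\le4nR+2\gamma nN\mathcal E$. The choice $\chi=0$ then yields
$$\gamma\sigma_i(\bar x_i)\le4nR+2\gamma^2n^2NP_3\mathcal E.$$
Every plan $x'$ in a test of $i$ has weight at least $1/(2N)$ in $\bar x_i$. Therefore
$$0\le\sigma_i(x')\le H:=8nNR/\gamma+4\gamma n^2N^2P_3\mathcal E.$$

**The error halves.** For two such plans, $|V_i(x')-V_i(x'')|\le H$ at every boundary. Subtract the values at the two ends of the block of a test. This gives
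$$\Big|\sum_t\big[v_i^t(x',s_{-i})-v_i^t(x'',s_{-i})\big]\Big|\le2H.$$
Thus each estimate has error at most $2H/L_\ell$. Since $u_i$ is feasible in step 2, the new $\hat u_i$ is within $4H/L_\ell$ of $u_i$ on each test. By (4),
$$\|u_i-\hat u_i\|_i\le\frac{4NH}{L_\ell}=\frac{32nN^2R}{\gamma L_\ell}+32\gamma n^3N^4P_3\,\epsilon_\ell.$$

The second term equals $\epsilon_\ell/4$. The first is at most $N^{O(1)}(C+\sqrt\Lambda)\epsilon_\ell/\sqrt{L_0}$, which is at most $\epsilon_\ell/4$ for a suitable $L_0=N^{O(1)}(C^2+\Lambda)$. This completes the induction. The total number of rounds is at most $2nNL_0/\varepsilon^2$. ∎

### D.4 Proof of Corollary 4.4

Put $\epsilon=T^{-1/4}$. Run Algorithm 2 with accuracy $\epsilon/2$ and failure probability $\delta/2$. This takes
$$T_0\le N^{O(1)}\big(C^2+\log(T/\delta)\big)\sqrt T$$
rounds. If $T_0\ge T$, the claim is trivial. Otherwise, suppose that learning succeeds.

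Maximize the mediator's value over the compact set of pairs $(\tilde u,\mu)$ for which $\tilde u_i\in[0,1]^Z$, $\|\tilde u_i-\hat u_i\|_i\le\epsilon/2$, and $\mu$ is an EFCE of $\tilde u$. The true game is feasible. Hence the chosen $\mu$ has value at least $u_0^\star$, and $\|u_i-\tilde u_i\|_i\le\epsilon$.

In each remaining round, recommend $s\sim\mu$. Pay player $i$ the amount $\epsilon+2\omega(z)$ if everyone obeys, $8n$ if $i$ obeys and another player does not, and zero otherwise. These payments are at most $P$.

Fix $s$ and the pure plans $x$ induced by the responses. Let $D_i$ be the probability that $x_i$ disagrees with $s_i$ along $z(s)$. Against $s_{-i}$, playing $x_i$ gains at most $\min\{\epsilon,2D_i\}\le2\phi(D_i)$ in the utility $u_i-\tilde u_i$. By Lemma D.1, it forfeits at least $\epsilon D_i+2\phi(D_i)$ in payments. Thus
$$v_i(s)-v_i(x_i,s_{-i})\ge\tilde u_i(s)-\tilde u_i(x_i,s_{-i})+\epsilon D_i.$$

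Apart from the payment $8n$, payoffs lie in $[0,4]$. Lemma D.2 therefore gives
$$v_i(s_i,x_{-i})-v_i(x)\ge v_i(s)-v_i(x_i,s_{-i})-8\Pr E+8n\Pr E_i.$$
Sum over $i$, and average over $s$ and the responses. The terms involving $E$ and $E_i$ have a nonnegative sum. The terms involving $\tilde u$ have a nonnegative mean, because $\mu$ is an EFCE of $\tilde u$.

A first deviation always occurs along $z(s)$, so $\sum_iD_i$ bounds the probability of disobedience. In each steering round, the total regret against obedience is thus at least $\epsilon$ times this probability. Each learning round lowers a player's regret by at most $1+P$. By (2),
$$\mathrm{Dis}(T)\le\frac{T_0}T+\frac{n(1+P)(C\sqrt T+T_0)}{\epsilon T}\le N^{O(1)}\big(C^2+\log(T/\delta)\big)T^{-1/4}.$$

The average conditional shortfall in $u_0$ is at most $T_0/T+\mathrm{Dis}(T)$. Since $\mathbb E\,\omega\le N\epsilon$, each average conditional payment is at most
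$$PT_0/T+(2N+1)\epsilon+8n\,\mathrm{Dis}(T).$$
By Azuma–Hoeffding, with probability at least $1-\delta/2$, the realized averages exceed the conditional ones by at most $O(P\sqrt{\log(2n/\delta)/T})$. This proves the corollary. ∎
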